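\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Mod}{\operatorname{Mod}^{\pm}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{Intersection-preserving maps of geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a closed orientable surface of genus at least three, every homeomorphism of the space of geodesic currents that preserves the intersection form is induced by a mapping class.
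This is Ivanov's metaconjecture for geodesic currents.
Neither continuity nor surjectivity is needed, and it is enough for the map to be defined on closed curves.
The proof writes each closed curve as a word with respect to a pants decomposition chosen to suit that curve.
Curves that can be isolated by counting short subwords are then used to count longer subwords.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The space $\Curr(S)$ of \newword{geodesic currents} on a closed surface $S$ is a completion of the set of weighted closed curves, with self-crossings allowed.
It contains the measured laminations and a copy of Teichm\"uller space.
Its basic structure is Bonahon's \newword{intersection form} $i$, which extends both the geometric intersection number of curves and hyperbolic length \cite{Bo1,Bo2}.
The \newword{extended mapping class group} $\Mod(S)$, which consists of all homeomorphisms of $S$ up to isotopy, acts on $\Curr(S)$ and preserves $i$.

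Ivanov proved that automorphisms of the curve complex come from mapping classes \cite{Iv1}.
He later proposed, as a metaconjecture, that the same should be true of any sufficiently rich object naturally attached to $S$ \cite{Iv2}.
(See \cite{BM} for many cases.)
Jyothis \cite{Jy} posed the problem for $\Curr(S)$ with its intersection form.
We solve it in every genus other than two.

\begin{theorem}\label{aut thm}
Let $S$ be a closed orientable surface of genus at least $3$.
The group of homeomorphisms of $\Curr(S)$ that preserve $i$ is $\Mod(S)$.
\end{theorem}

Theorem~\ref{aut thm} is a special case of the following statement, in which the map is not assumed to be continuous, linear, or onto.
Throughout, a \newword{curve} is a primitive, unoriented, homotopically nontrivial closed curve, not necessarily simple, regarded as a current.

\begin{theorem}\label{main thm}
Let $S$ be a closed orientable surface of genus at least $3$, and let $\cD\subseteq\Curr(S)$ be any set containing all curves.
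Suppose that $\varphi:\cD\to\Curr(S)$ satisfies
\[i(\varphi\mu,\varphi\nu)=i(\mu,\nu)\qquad\text{for all }\mu,\nu\in\cD.\]
Then $\varphi$ is the restriction of a unique element of $\Mod(S)$.
\end{theorem}

The smallest choice of $\cD$ gives a purely combinatorial statement.

\begin{corollary}\label{curve cor}
In genus at least $3$, every map from the set of curves to itself that preserves geometric intersection numbers, including the numbers $i(\gamma,\gamma)$, is induced by a mapping class.
\end{corollary}

\begin{remark}\label{literature}
The part of the problem that concerns simple curves is well understood.
Luo \cite{Luo} studied the automorphisms of the space of measured laminations.
Ohshika and Papadopoulos \cite{OP} showed that homeomorphisms of that space preserving $i$ come from mapping classes; see also \cite{Jy}.
These results reduce Theorem~\ref{aut thm} to the case of a map that fixes every simple curve.
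The difficulty is that a curve is not determined by its intersection numbers with simple curves (see \cite{Le}).
Jyothis \cite{Jy} showed that it is not determined even when its self-intersection number is also given.
To our knowledge, it was not previously known that an automorphism of $\Curr(S)$ must send curves to curves.
\end{remark}

Our method shares the idea of isolating a curve with the proof, by Barnard, Meehan, Reading, and Viel, of the Null Tangle Property for the four-punctured sphere \cite[Sections~9--10]{BMRV}.
They read the coordinates of a curve from a word that records the arcs crossed by a lift of the curve.
Given finitely many curves, they choose a triangulation \emph{afterwards}, so that just one of the curves contributes positively to a certain coordinate.
A criterion of Reading \cite[Proposition~7.11]{Re} then determines the weight of that curve.

We also make our choice afterwards, with pants decompositions in place of triangulations.
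Given a curve $\alpha$, we choose a pants decomposition in which $\alpha$ is spelled with only the simplest arcs.
We then find coordinates to which just one strand of $\alpha$ contributes, and these force $\varphi\alpha=\alpha$.
One difference is that most of the required coordinates cannot be measured with simple curves.
We obtain them by induction: each curve that has been isolated is available for measuring further coordinates.

Section~\ref{currents sec} collects background, and Section~\ref{simple sec} reduces Theorem~\ref{main thm} to maps that fix all simple curves.
Section~\ref{route sec} introduces the words and the coordinates, and Section~\ref{twist sec} expresses the coordinates in terms of intersection numbers.
The induction is carried out in Section~\ref{isolate sec}.
In Section~\ref{choose sec} we choose the pants decomposition and finish the proof.
Section~\ref{two sec} discusses genus two, which remains open.

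\section{Geodesic currents}\label{currents sec}

Until Section~\ref{two sec}, the surface $S$ is closed and orientable, of genus $\mathsf g\ge3$.
Fix a hyperbolic metric, write $S=\HH/\pi$, and represent every curve by a closed geodesic.
Two geodesics \newword{cross} if they meet transversally.

\begin{definition}
A \newword{geodesic current} is a $\pi$-invariant, locally finite Borel measure on the space of unoriented geodesics of $\HH$.
A curve is identified with the counting measure on its lifts.
Given a current $\mu$ and $g\in\pi\setminus\{1\}$, choose a point $P$ on the axis of $g$.
We write $\ell_\mu(g)$ for the measure of the set of geodesics that cross the half-open segment $[P,gP)$.
\end{definition}

The first two parts of the next theorem are due to Bonahon \cite{Bo1,Bo2}, and the third to Otal \cite{Ot}.

\begin{theorem}\label{basic}
There is a continuous, symmetric, bilinear, $\Mod(S)$-invariant form $i$ on $\Curr(S)$ with the following properties.
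\begin{enumerate}
\item If $g$ represents the curve $\gamma$, then $i(\mu,\gamma)=\ell_\mu(g)$.
In general, $i(\mu,\nu)>0$ if and only if some geodesic in the support of $\mu$ crosses some geodesic in the support of $\nu$.
\item $i(\mu,\mu)=0$ if and only if $\mu$ is a measured lamination.
\item If $i(\mu,\gamma)=i(\nu,\gamma)$ for all curves $\gamma$, then $\mu=\nu$.
\end{enumerate}
\end{theorem}

Some finite family of simple curves cuts $S$ into disks, and every geodesic crosses a lift of one of its members.
Therefore a current that has intersection number zero with every simple curve is zero.

We also use the main theorem of Irmak \cite{Ir}, which requires $\mathsf g\ge3$.

\begin{theorem}\label{irmak}
Let $\psi$ be a map from the set of simple curves on $S$ to itself such that $i(\psi c,\psi d)=0$ if and only if $i(c,d)=0$.
Then $\psi$ is induced by an element of $\Mod(S)$.
\end{theorem}

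Finally, we recall three standard facts about laminations \cite{CB,FLP,PH}.
\begin{itemize}
\item[(L1)] The support of a measured lamination is a finite disjoint union of minimal laminations, called its \newword{components}.
A minimal lamination $\mathfrak m$ that is not a closed geodesic fills a subsurface $Y(\mathfrak m)$ with geodesic boundary, and this subsurface is not a pair of pants.
Minimal laminations disjoint from $\mathfrak m$, and the subsurfaces that they fill, avoid the interior of $Y(\mathfrak m)$.
\item[(L2)] Suppose that the intersection numbers $n_1,n_2,n_3$ of a measured lamination with the boundary curves of a pair of pants satisfy the three strict triangle inequalities.
Then the lamination meets the pair of pants in three bands, one joining each pair of boundary curves, with positive weights $(n_1+n_2-n_3)/2$ and so on.
Also, given a pants decomposition, some multicurve has intersection number $2$ with each of its curves.
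\item[(L3)] A pseudo-Anosov mapping class $f$ has measured laminations $\lambda^\pm$ with $f\lambda^\pm=\kappa^{\pm1}\lambda^\pm$ for some $\kappa>1$.
Both cross every closed geodesic.
For every simple curve $c$, the curves $f^{-n}c$ converge projectively to $\lambda^-$.
As $f$ varies, the classes of the laminations $\lambda^+$ are dense in the space of projective measured laminations.
\end{itemize}

\section{Simple curves}\label{simple sec}

Let $\varphi$ be as in Theorem~\ref{main thm}.
For homeomorphisms of $\Curr(S)$, the following proposition is a consequence of \cite{OP}.
We give a proof because our $\varphi$ need not be continuous or onto.

\begin{proposition}\label{simple prop}
There is an $f\in\Mod(S)$ such that $\varphi c=fc$ for every simple curve $c$.
\end{proposition}

The proof uses a count of components.
Write $r=3\mathsf g-3$.

\begin{lemma}\label{component lem}
A family of pairwise disjoint minimal laminations has at most $r$ members.
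If it has exactly $r$ members, and $\mathfrak m$ is a member that is not a closed geodesic, then $Y(\mathfrak m)$ has nonempty boundary and each of its boundary curves is a member.
\end{lemma}

\begin{proof}
For each non-closed member $\mathfrak m$, choose a simple curve in the interior of $Y(\mathfrak m)$.
By (L1), the chosen curves, the closed members, and the boundary curves of the $Y(\mathfrak m)$ are pairwise disjoint or equal.
The chosen curves are distinct from each other and from all the rest.
Since $S$ has at most $r$ disjoint simple curves, the number of members plus the number of boundary curves that are not members is at most $r$.
If $Y(\mathfrak m)=S$, then the family has only one member.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simple prop}]
By Theorem~\ref{basic}(2), $\varphi$ sends simple curves to measured laminations.
Let $c_1,\dots,c_r$ be a pants decomposition.
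Choose simple curves $d_1,\dots,d_r$ such that $d_j$ crosses $c_j$ and no other curve of the decomposition.
The laminations $\varphi c_j$ do not cross one another, so any two of their components are equal or disjoint.

For each $j$, some component $\mathfrak m_j$ of $\varphi c_j$ crosses $\varphi d_j$.
It is not a component of $\varphi c_l$ for $l\ne j$, because $i(\varphi c_l,\varphi d_j)=0$.
Thus $\mathfrak m_1,\dots,\mathfrak m_r$ are distinct.
By Lemma~\ref{component lem} there are no other components, so the support of $\varphi c_j$ is $\mathfrak m_j$.

Suppose that $\mathfrak m_1$ is not a closed geodesic.
By the lemma, some $\mathfrak m_j$ is a boundary curve of $Y(\mathfrak m_1)$.
Now apply the same reasoning to a pants decomposition that contains $c_1$ and $d_j$.
It shows that $\mathfrak m_j$ is the support of the image of a curve in this second decomposition.
Hence $\mathfrak m_j$ does not cross $\varphi d_j$, which is a contradiction.

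Every simple curve can play the role of $c_1$, so $\varphi c=t_c\,\psi(c)$ for a simple curve $\psi(c)$ and a number $t_c>0$.
By Theorem~\ref{irmak}, $\psi$ is induced by some $f\in\Mod(S)$.
It follows that $t_ct_d=1$ whenever $c$ and $d$ cross.
Each $c$ is one of three pairwise crossing simple curves, so $t_c=1$.
\end{proof}

\section{Gates, seams, and routes}\label{route sec}

Let $G$ be the M\"obius ladder with vertex set $\Z/(2\mathsf g-2)$, in which $v$ is adjacent to $v\pm1$ and to $v+\mathsf g-1$.
This is a simple, cubic, $3$-connected graph.
It is the complete graph $K_4$ when $\mathsf g=3$, and it has no triangles when $\mathsf g\ge4$.
In this section and the next two, $\cP$ is an arbitrary pants decomposition of $S$ with dual graph $G$.
Thus the vertices of $G$ are the pairs of pants and its edges are the curves of $\cP$.

\begin{definition}
A \newword{gate} is a lift to $\HH$ of a curve of $\cP$.
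The gates cut $\HH$ into \newword{chambers}, and they are the edges of a tree whose vertices are the chambers.
A \newword{route} of length $k\ge1$ is a sequence $w=(A_0,\dots,A_k)$ of gates forming a path without backtracking in this tree.
Its \newword{steps} are its subroutes of length $1$.
Two routes are \newword{equivalent} if an element of $\pi$ takes one to the other, respecting the order of the gates.
\end{definition}

Each gate has infinite cyclic stabilizer, and the stabilizer preserves both sides of the gate.
Distinct gates have no common point and no common endpoint.
In particular, every route has trivial stabilizer.

\begin{definition}
The \newword{box} $X(w)$ of a route $w=(A_0,\dots,A_k)$ is the set of geodesics that cross both $A_0$ and $A_k$.
The \newword{count} of $w$ in a current $\mu$ is $[w]_\mu=\mu(X(w))$.
\end{definition}

A box is relatively compact, so counts are finite.
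Counts are unchanged when $w$ is reversed or replaced by an equivalent route.
A geodesic in $X(w)$ crosses every gate of $w$, so $X(w)\subseteq X(u)$ for each subroute $u$ of $w$.

Suppose that $g\in\pi$ represents a curve $\alpha$ that crosses $\cP$.
The gates crossed by the axis of $g$ form a bi-infinite route $(A_j)_{j\in\Z}$, called the \newword{itinerary} of $g$, and $gA_j=A_{j+m}$ for some $m\geq1$.
The count $[w]_\alpha$ is the number of lifts of $\alpha$ in $X(w)$.
Since routes have trivial stabilizers, this is the number of occurrences, up to equivalence, of $w$ and of its reverse in one period of the itinerary.

\begin{definition}
Each pair of pants contains three simple geodesic arcs that are perpendicular to the boundary and join distinct boundary curves.
A route $(A_0,A_1)$ is a \newword{seam} if the common perpendicular of $A_0$ and $A_1$ projects to one of these arcs.
A \newword{seam route} is a route all of whose steps are seams, and a \newword{junction} is a seam route of length $2$.
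A \newword{seam curve} is a curve that crosses $\cP$ and whose itinerary is a seam route.
\end{definition}

By a \newword{walk} in $G$ we always mean a sequence of consecutive directed edges without backtracking.
A \newword{closed walk} is a cyclic sequence with the same property.
A seam route of length $k$ lies over a walk with $k+1$ edges.
Because $G$ is simple, any three consecutive edges of a walk are distinct.

\begin{lemma}\label{coding}
Infinitely many equivalence classes of junctions lie over each walk with three edges.
Let $C$ be a closed walk with $m$ edges, and at each of its $m$ positions choose a class of junctions over the three edges centered there.
Then some $g\in\pi$ has an itinerary $(A_j)$, with $gA_j=A_{j+m}$, that lies over $C$ and has these junctions.
If $C$ repeats no vertex, then $g$ represents a simple curve.
\end{lemma}

\begin{proof}
Exactly one class of seams lies over each walk with two edges.
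Given a seam $(A_0,A_1)$ and a third edge continuing its walk, the gates $A_2$ that complete a junction over the longer walk form a free orbit of the stabilizer of $A_1$.
The resulting junctions are pairwise inequivalent, because $(A_0,A_1)$ has trivial stabilizer.
This proves the first assertion.

It also shows that the chosen junctions, repeated periodically, determine a bi-infinite seam route that is unique up to equivalence.
The shift by $m$ positions is therefore realized by some $g\in\pi$, and the route is the itinerary of $g$.
If $C$ repeats no vertex, then the conjugacy class of $g$ is represented by simple arcs in distinct pairs of pants, joined by simple arcs in the collars of distinct curves of $\cP$.
\end{proof}

The junctions can be changed one at a time.
Let $g$ be as in Lemma~\ref{coding}, let $0\le l<m$, and let $z$ stabilize $A_l$.
One period of the itinerary of $zg$ is
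\begin{equation}\label{twist eq}
A_0,\dots,A_l,\ zA_{l+1},\dots,zA_m.
\end{equation}
This itinerary lies over the same closed walk, and only the class of the junction at position $l$ has changed.
Different elements $z$ give different classes at that position.
We call this operation \newword{twisting at position $l$}.

\section{Counts from intersection numbers}\label{twist sec}

We now recover counts from alternating sums of four intersection numbers.
Sums of this kind go back to Otal's proof of Theorem~\ref{basic}(3).
We need a version in which the four curves have prescribed itineraries.

Let $g$ and $(A_j)$ be as in Lemma~\ref{coding}, and let $0<k<m$.
Write $w=(A_0,\dots,A_k)$ and $w'=(A_k,\dots,A_m)$.
Let $x$ and $y$ generate the stabilizers of $A_0$ and $A_k$, and set
\[h(p,q)=x^{2p}y^{2q}g\qquad(p,q\in\Z).\]
Thus $h(p,q)$ is obtained from $g$ by twisting at positions $k$ and $0$.

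\begin{proposition}\label{four term}
There are signs $\sigma,\sigma'\in\{\pm1\}$ such that, for every current $\mu$,
\[\lim_{p,q\to+\infty}\ \sum_{\varepsilon,\delta\in\{\pm1\}}\varepsilon\delta\,\ell_\mu\bigl(h(\varepsilon p,\delta q)\bigr)=2\sigma[w]_\mu+2\sigma'[w']_\mu .\]
\end{proposition}

\begin{proof}
Both sides are linear in $\mu$.
If $\mu$ is a curve of $\cP$, then the right side is zero, and the four terms on the left cancel because the four itineraries lie over the same closed walk.
We may therefore assume that no gate is an atom of $\mu$.

The sets of geodesics through distinct points of a gate are then disjoint up to a null set.
So we can choose $a\in A_0$ and $b\in A_k$ such that the geodesics through $a$ or $b$ form a null set.
The measure of the set of geodesics that pass within distance $\eta$ of $a$ or $b$ tends to $0$ with $\eta$.
For points $P,Q\in\HH$, let $D(P,Q)$ be the measure of the set of geodesics that separate $P$ from $Q$.

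We first show that, as $|p|,|q|\to\infty$,
\begin{equation}\label{length eq}
\ell_\mu(h(p,q))=D(x^{-p}a,\,y^qb)+D(y^{-q}b,\,gx^pa)+o(1).
\end{equation}
Put $h=h(p,q)$, $P=x^pa$, and $Q=x^{2p}y^qb$.
Consider the $h$-invariant broken geodesic with vertices $\dots,h^{-1}Q,P,Q,hP,hQ,\dots$.

The element $x^{-p}$ sends $P$ to $a$, and it sends the two neighbors of $P$ to
\[x^{-p}(g^{-1}y^{-q}b)\qquad\text{and}\qquad x^p(y^qb).\]
The points in parentheses lie on the gates $g^{-1}A_k$ and $A_k$, whose closures miss the endpoints of $A_0$.
Hence these two neighbors approach opposite ends of $A_0$, uniformly in $q$.
In the same way, $(x^{2p}y^q)^{-1}$ sends $Q$ to $b$ and sends its neighbors to $y^{-q}(x^{-p}a)$ and $y^q(gx^pa)$, which approach opposite ends of $A_k$.

So the segments of the broken geodesic become arbitrarily long, and its angles tend to straight angles.
In $\HH$, it follows that the vertices lie within a distance $\eta=o(1)$ of points that occur in the same order along the axis of $h$.
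Consider a geodesic that stays farther than $\eta$ from $P$, $Q$, and $hP$.
It crosses the corresponding fundamental segment of the axis if and only if it separates $P$ from $Q$ or $Q$ from $hP$, and it cannot do both.
The remaining geodesics have measure $o(1)$, because $P$, $Q$, and $hP$ are translates of $a$ and $b$.
Thus $\ell_\mu(h)=D(P,Q)+D(Q,hP)+o(1)$, and \eqref{length eq} follows from the invariance of $D$.

Now let $L$ be a geodesic that misses the orbits of $a$ and $b$, and let $s$ be a function equal to $1$ on one side of $L$ and $-1$ on the other.
The indicator that $L$ separates two points $P'$ and $Q'$ is $(1-s(P')s(Q'))/2$.
So the contribution of $L$ to $\sum\varepsilon\delta\,D(x^{-\varepsilon p}a,y^{\delta q}b)$ is
\[-\tfrac12\bigl(s(x^{-p}a)-s(x^pa)\bigr)\bigl(s(y^qb)-s(y^{-q}b)\bigr).\]
This vanishes unless $L$ crosses both of the segments $[x^{-p}a,x^pa]$ and $[y^{-q}b,y^qb]$.
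If $L$ crosses both, orient it from $A_0$ to $A_k$.
Whether $x^pa$ is on its left or right does not depend on $L$, $p$, or $q$, and the same is true of $y^qb$.
The contribution is therefore $2\sigma$ for a fixed sign $\sigma$.

As $p,q\to+\infty$, the sets of geodesics crossing both segments increase to $X(w)$.
Thus the first terms in \eqref{length eq} contribute $2\sigma[w]_\mu$ to the limit.
The same computation, with the gates $A_k$ and $gA_0=A_m$, shows that the second terms contribute $2\sigma'[w']_\mu$.
\end{proof}

\section{Isolating a curve}\label{isolate sec}

In this section, $\varphi:\cD\to\Curr(S)$ is as in Theorem~\ref{main thm}, and we assume that $\varphi c=c$ for every simple curve $c$.

\begin{definition}
A curve $\alpha$ is \newword{fixed} if $\varphi\alpha=\alpha$.
A route $w$ is \newword{stable} if $[w]_{\varphi\mu}=[w]_\mu$ for all $\mu\in\cD$.
\end{definition}

If $\alpha$ is fixed, then
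\begin{equation}\label{fixed eq}
i(\varphi\mu,\alpha)=i(\varphi\mu,\varphi\alpha)=i(\mu,\alpha)\qquad\text{for all }\mu\in\cD.
\end{equation}
Our aim is the following result.

\begin{proposition}\label{seam prop}
Every seam route is stable, and every seam curve is fixed.
\end{proposition}

The proof alternates between two lemmas.
The first obtains fixed curves from stable routes, and it is our counterpart of the separation argument in \cite{BMRV,Re}.

\begin{lemma}\label{isolate lem}
Let $k\ge2$, and suppose that all seam routes of length at most $k$ are stable.
Let $\alpha$ be a seam curve such that $[u]_\alpha=1$ for every subroute $u$ of length $k-1$ in its itinerary.
Then $\alpha$ is fixed.
\end{lemma}

\begin{proof}
Let $(A_j)$ be the itinerary and put $\nu=\varphi\alpha$.
Let $X_j$ be the box of $(A_j,\dots,A_{j+k-1})$, and let $Z_j$ be the box of $(A_j,\dots,A_{j+k})$.
Then $Z_j\subseteq X_j\cap X_{j+1}$.
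The only lift of $\alpha$ in $X_j$ is the axis with itinerary $(A_j)$, and this axis also lies in $Z_j$.
By stability,
\[\nu(X_j)=\nu(Z_j)=\nu(X_{j+1})=1.\]
Hence all the $X_j$ agree up to $\nu$-null sets, and their intersection has measure $1$.

The axis is the only geodesic that crosses every $A_j$, so it is an atom of $\nu$ of mass $1$.
Thus $\nu-\alpha$ is a current.
By \eqref{fixed eq}, it has intersection number zero with every simple curve, so it is zero.
\end{proof}

The second lemma obtains stable routes from fixed curves.

\begin{definition}
Let $w$ be a seam route of length $k$.
Let $C$ be a closed walk with $m>k$ edges that begins with the walk of $w$.
A \newword{completion} of $w$ over $C$ is an element $g$ as in Lemma~\ref{coding} such that $(A_0,\dots,A_k)$ is equivalent to $w$.
The junctions at positions $1,\dots,k-1$ are prescribed by $w$, and the others are \newword{free}.
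The completion is \newword{generic} if no free junction is equivalent to a junction at another position modulo $m$, or to the reverse of such a junction.
\end{definition}

Generic completions exist, since Lemma~\ref{coding} gives infinitely many choices at each free position.
A generic completion is not a proper power, because position $0$ is free and its junction occurs only once per period.
So it represents a curve $\alpha$.
The first and last edges under a junction are distinct, so no junction is equivalent to its own reverse.
Consequently each free junction has count $1$ in $\alpha$.

\begin{lemma}\label{measure lem}
Suppose that all generic completions of $w$ over $C$ represent fixed curves.
If $m=k+1$, suppose also that all seams are stable.
Then $w$ is stable.
\end{lemma}

\begin{proof}
Let $\mu\in\cD$, let $g$ be a generic completion, and use the notation of Section~\ref{twist sec}.
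For every sufficiently large $p$, and every $q$ that is sufficiently large in terms of $p$, the four elements $h(\pm p,\pm q)$ are generic completions.
By \eqref{fixed eq}, the functions $\ell_{\varphi\mu}$ and $\ell_\mu$ agree on them.
Proposition~\ref{four term} gives
\begin{equation}\label{balance eq}
\bigl|[w]_{\varphi\mu}-[w]_\mu\bigr|=\bigl|[w']_{\varphi\mu}-[w']_\mu\bigr|.
\end{equation}
If $m=k+1$, then $w'$ is a seam and the right side is zero.

If $m\ge k+2$, let $z$ generate the stabilizer of $A_{k+1}$.
For all but finitely many $j$, the element $z^jg$ is a generic completion.
By \eqref{twist eq}, equation \eqref{balance eq} then holds with $w'$ replaced by
\[w'_j=(A_k,A_{k+1},z^jA_{k+2},\dots,z^jA_m).\]
The gates $z^jA_{k+2}$ are distinct, and they all bound the chamber just beyond $A_{k+1}$.
So the boxes $X(w'_j)$ are pairwise disjoint subsets of the box of $(A_k,A_{k+1})$.
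That box has finite measure for both $\mu$ and $\varphi\mu$, so both counts of $w'_j$ tend to zero as $j\to\infty$.
\end{proof}

Next we start the induction.
This is where the connectivity of $G$ is used.

\begin{lemma}\label{base lem}
Every seam route of length at most $3$ is stable.
\end{lemma}

\begin{proof}
Let $w$ have length $k$, and write its walk as a sequence of vertices $v_0v_1\cdots v_{k+1}$.
If this walk lies on a closed walk $C$ with $m>k$ edges and no repeated vertex, then all completions over $C$ are simple by Lemma~\ref{coding}.
In particular they are fixed.

Suppose first that $k$ is $1$ or $2$.
Neither $v_0$ nor $v_{k+1}$ is among $v_1,\dots,v_k$.
Since $G$ is $3$-connected, we can join $v_{k+1}$ to $v_0$ by a path, possibly trivial, that avoids $v_1,\dots,v_k$.
This gives a closed walk $C$ with no repeated vertex and with $m\ge3$.
Lemma~\ref{measure lem} now applies, first for $k=1$ and then for $k=2$.

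Next suppose that $k=3$ and $\mathsf g\ge4$.
Since $G$ has no triangles, $v_1$ and $v_3$ are not adjacent.
Thus $v_0$ and $v_4$ lie outside $\{v_1,v_2,v_3\}$, and exactly five edges leave this set.
Each component of the complement of the set meets at least three of those edges, because $G$ is $3$-connected.
So the complement is connected.
We again obtain a closed walk with no repeated vertex, now with $m\ge4$, and Lemma~\ref{measure lem} applies.

Finally, suppose that $k=3$ and $G=K_4$.
After labeling the vertices suitably by $1,2,3,4$, the walk is one of
\[12341,\qquad 12312,\qquad 23124,\qquad 31241.\]
The first is a closed walk with no repeated vertex, and it is handled as before.
The other three are subwalks of the closed walk $C$ whose cyclic sequence of vertices is $(1,2,3,1,2,4)$.
The six two-edge subwalks of $C$ are
\[123,\quad 231,\quad 312,\quad 124,\quad 241,\quad 412,\]
and no two of these are equal or reverses of each other.
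Hence, in any completion over $C$, each step has count $1$.
We already know that seam routes of length at most $2$ are stable, so every such completion is fixed by Lemma~\ref{isolate lem}.
Lemma~\ref{measure lem} shows that $w$ is stable.
\end{proof}

\begin{lemma}\label{close lem}
Every walk in $G$ is the beginning of arbitrarily long closed walks.
\end{lemma}

\begin{proof}
Form the directed graph whose nodes are the directed edges of $G$, with an arrow from $e$ to $e'$ when $ee'$ is a walk.
Any two edges entering a vertex of $G$ have a common successor, and every edge leaving that vertex is the successor of an edge entering it.
Since $G$ is connected, this directed graph is weakly connected.
All of its indegrees and outdegrees equal $2$, so it is strongly connected.
Every walk can therefore be closed up, and the closed walk can be traversed repeatedly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seam prop}]
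We prove stability by induction on length, starting from Lemma~\ref{base lem}.
Suppose that $k\ge3$ and that all seam routes of length at most $k$ are stable.
Let $w$ be a seam route of length $k+1$, lying over the directed edges $e_0,\dots,e_{k+1}$.
By Lemma~\ref{close lem}, these edges begin a closed walk $C$ with at least $k+3$ edges.
Let $\alpha$ be the curve represented by a generic completion of $w$ over $C$, and let $(A_j)$ be its itinerary.
By Lemmas~\ref{isolate lem} and~\ref{measure lem}, it is enough to show that each subroute $u$ of length $k-1$ in this itinerary has $[u]_\alpha=1$.

If $u$ contains a free junction, then $[u]_\alpha=1$ because that junction has count $1$.
Suppose that $u$ contains no free junction.
By genericity, no other occurrence of $u$ or of its reverse contains one either.
Since $k-1\ge2$, the subroutes of length $k-1$ without free junctions are, up to a shift by a period, exactly
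\[u_j=(A_j,\dots,A_{j+k-1})\qquad\text{for }j=0,1,2.\]
These begin over the distinct edges $e_0,e_1,e_2$, so they are pairwise inequivalent.

Suppose that $u_j$ is equivalent to the reverse of $u_l$, where $0\le j\le l\le2$, and put $n=j+l+k-1$.
Then $e_t$ is the reverse of $e_{n-t}$ for $j\le t\le j+k-1$.
The index $t=\lfloor n/2\rfloor$ lies in this range because $k\ge3$.
So $e_t$ is either its own reverse or the reverse of $e_{t+1}$, and neither is possible in a walk.
Thus $[u]_\alpha=1$, and the induction is complete.

Now let $\alpha$ be any seam curve.
Only finitely many lifts of $\alpha$ lie in the box of a given step of its itinerary, and there are finitely many steps in a period.
Distinct lifts have no common endpoint, so they cross only finitely many common gates.
Therefore every sufficiently long subroute of the itinerary has count $1$ in $\alpha$.
By Lemma~\ref{isolate lem}, $\alpha$ is fixed.
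\end{proof}

\section{Choosing the pants decomposition}\label{choose sec}

For a given $\cP$, most curves are not seam curves.
However, Proposition~\ref{seam prop} holds for every $\cP$ with dual graph $G$, so we are free to choose $\cP$ after the curve is given.

\begin{proposition}\label{choose prop}
Every curve is a seam curve for some pants decomposition with dual graph $G$.
\end{proposition}

For simple curves, the use of pseudo-Anosov iterates to eliminate all arcs other than seams is familiar from the study of Heegaard splittings (compare \cite{Ko}).
The next lemma lets us do the same in the presence of self-crossings.

\begin{lemma}\label{small lem}
Let $\lambda$ be a current and let $\beta$ be a curve that crosses $\cP$.
If $i(\beta,\lambda)<[s]_\lambda$ for every seam $s$, then $\beta$ is a seam curve.
\end{lemma}

\begin{proof}
Suppose that a step $(A,B)$ in the itinerary of $\beta$ is not a seam, and let $R$ be the chamber between $A$ and $B$.
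The common perpendiculars of the seams in $R$ cut it into right-angled hexagons.
The hexagons are the vertices of a trivalent tree whose edges are these seams.
The hexagons with a side on $A$ form a line in the tree, and the edges of that line are exactly the seams of $R$ that involve $A$.
The same holds for $B$.

Any two gates that meet a common hexagon form a seam, so these two lines are disjoint.
Choose an edge $s=(A',B')$ on the shortest path between them.
Then $A,A',B,B'$ are four distinct gates, and they occur around $R$ in this cyclic order or its reverse.
Every geodesic in $X(s)$ therefore crosses, inside $R$, the lift of $\beta$ that passes through $A$ and $B$.
The part of that lift inside $R$ lies in a fundamental segment.
Hence $i(\beta,\lambda)\ge[s]_\lambda$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{choose prop}]
Let $\alpha$ be a curve, and start with any $\cP$ that has dual graph $G$.
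Consider the measured laminations that satisfy the strict triangle inequalities in every pair of pants.
They form an open cone, which is nonempty by (L2).
By (L3), there is a pseudo-Anosov $f$ whose lamination $\lambda^+$ lies in this cone.
By (L2), every seam has positive count in $\lambda^+$.
There are finitely many classes of seams, so these counts have a positive minimum.

On the other hand,
\[i(f^n\alpha,\lambda^+)=i(\alpha,f^{-n}\lambda^+)=\kappa^{-n}\,i(\alpha,\lambda^+),\]
which tends to zero.
Also, for $c\in\cP$, the curves $f^{-n}c$ converge projectively to $\lambda^-$, and $i(\alpha,\lambda^-)>0$.
So $i(f^n\alpha,c)=i(\alpha,f^{-n}c)>0$ for large $n$.

By Lemma~\ref{small lem}, $f^n\alpha$ is a seam curve for $\cP$ when $n$ is large.
Being a seam curve is a condition on the homotopy classes of the arcs into which a curve is cut, so it is preserved by mapping classes.
Thus $\alpha$ is a seam curve for $f^{-n}\cP$.
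\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $f$ be given by Proposition~\ref{simple prop}.
After replacing $\varphi$ by $f^{-1}\varphi$, we may assume that $\varphi$ fixes every simple curve.
By Propositions~\ref{choose prop} and~\ref{seam prop}, it fixes every curve.
Now \eqref{fixed eq} says that $i(\varphi\mu,\alpha)=i(\mu,\alpha)$ for all $\mu\in\cD$ and all curves $\alpha$.
By Theorem~\ref{basic}(3), $\varphi\mu=\mu$.
Uniqueness holds because, in genus at least $3$, the group $\Mod(S)$ acts faithfully on simple curves \cite{Iv1}.
\end{proof}

Theorem~\ref{aut thm} is obtained by taking $\cD=\Curr(S)$, and Corollary~\ref{curve cor} by taking $\cD$ to be the set of curves.

\section{Genus two}\label{two sec}

Our proof does not cover genus two, and Proposition~\ref{seam prop} has no literal analogue there.
The hyperelliptic involution fixes every simple curve, but it exchanges the two pairs of pants in a decomposition by nonseparating curves.
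Intersection numbers with simple curves therefore cannot distinguish a route from its image under the involution.
In the proof, this appears as the absence of a simple cubic graph on two vertices.
We expect that the involution is the only additional symmetry fixing all simple curves.

\begin{conjecture}\label{two conj}
Theorem~\ref{main thm} also holds for the closed orientable surface of genus two.
\end{conjecture}

One could try to run the induction of Section~\ref{isolate sec} on counts summed over the orbits of the involution.
In that setting a route can be equivalent to its own reverse, so a substitute for Lemma~\ref{isolate lem} would be needed.

\end{document}
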